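\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title[Quaternionic sheaves over a real K3 surface]{Moduli spaces of quaternionic sheaves over a real K3 surface: Betti numbers and Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\NS}{\mathrm{NS}}
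\newcommand{\ch}{\mathrm{ch}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Quaternionic sheaves form components of the real locus of a moduli space of sheaves over a real K3 surface. We compute the rational Betti numbers of these components in rank two, by a recursion that resembles the one Baird used for real curves. As a consequence we obtain the Betti numbers, in every dimension, of the Fano manifolds of Flapan, Macr\`i, O'Grady and Sacc\`a. MR 14P25, 14J42, 14J45.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Background}

A \emph{real K3 surface} $(X,\sigma)$ is a complex projective K3 surface with an anti-holomorphic involution. We always assume that the set of real points $\Sigma:=X^\sigma$ is non-empty. A class in $\NS(X)$ is \emph{real} if $\sigma^*$ changes its sign. Fix a real class $c$ and a real ample class $H$.

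The \emph{discriminant} of a rank two sheaf is $4c_2-c_1^2$. Let $M(c,\delta)$ be the moduli space of $H$-slope stable, torsion-free, rank two sheaves on $X$ with first Chern class $c$ and discriminant $2\delta$. In place of the coprimality of rank and degree that one imposes over a curve, we make the usual genericity assumption:
\begin{equation}\label{generic}
\text{no $\zeta\in\NS(X)$ satisfies } \zeta\equiv c \bmod 2,\quad \zeta\cdot H=0,\quad -\zeta^2\le 2\delta .
\end{equation}
Then $M(c,\delta)$ is a projective, holomorphic symplectic manifold of dimension $2\delta-6$, or is empty \cite{HL}. It carries the anti-holomorphic involution $E\mapsto\overline{\sigma^*E}$. As over a curve \cite{BHH}, a fixed point admits an anti-linear lift $\tau$ of $\sigma$, and
\begin{itemize}
\item[(a)] either $\tau^2=1$, and we call $E$ \emph{real},
\item[(b)] or $\tau^2=-1$, and we call $E$ \emph{quaternionic}.
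\end{itemize}
We write $M(c,\delta)^\sigma=M^{\R}(c,\delta)\sqcup M^{\HH}(c,\delta)$ accordingly.

Over a real curve, the $\Z/2$-Betti numbers of the analogous spaces were computed by Baird \cite{Baird} and Liu--Schaffhauser \cite{LS}. Over a surface much less is known. The involution on moduli spaces of sheaves on a K3 surface was studied by Franco--Jardim--Menet \cite{FJM}. Later work of Fu \cite{Fu}, Kharlamov--R\u asdeaconu \cite{KR} and Billi--Fu--Grossi--Kharlamov \cite{BFGK} is mainly concerned with whether the Smith--Thom inequality is sharp. For hyperk\"ahler manifolds of $K3^{[n]}$-type with $n\geq2$ it never is \cite{BFGK}.

Our first result determines the rational Betti numbers of $M^\HH(c,\delta)$. There is a second complex structure on $X$ for which $\sigma$ is holomorphic. The quotient $\pi:X\to Y:=X/\sigma$ is then a smooth rational surface, with a preferred class $h$ in its ample cone (see \S\ref{realK3}). Let
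$$W(c):=\{w\in H^2(Y;\Z/2)\ |\ \pi^*w\equiv c \bmod 2\}.$$
We choose an integral lift of each $w$. Let $M_Y(w,\delta)$ be the moduli space of $h$-slope stable, torsion-free, rank two sheaves on $Y$ with first Chern class $w$ and discriminant $\delta$. The Poincar\'e polynomials of these spaces are known, by work of Yoshioka \cite{Yos} and G\"ottsche \cite{Got99}.

\begin{thm}\label{main}
Assume \eqref{generic}. Then $M^\HH(c,\delta)$ is a disjoint union of closed manifolds $M^\HH(w,\delta)$, possibly empty, indexed by $w\in W(c)$. Their odd Betti numbers vanish, and
$$P_t(M^\HH(w,\delta))=\sum_{j\ge0}a_j(t)\,P_t(M_Y(w,\delta-4j)),$$
where
$$\sum_{j\geq 0} a_j(t)q^j=\prod_{k=1}^\infty\frac{(1-t^{4k-2}q^k)(1-t^{4k+2}q^k)}{(1-t^{4k}q^k)^{22-2b_2(Y)}}.$$
\end{thm}

Our main application is to a problem in complex geometry. Let $M$ be a hyperk\"ahler manifold of $K3^{[n]}$-type, and let $\lambda$ be an ample class of Beauville--Bogomolov square $2$. There is a unique involution of $M$ that fixes $\lambda$ and acts by $-1$ on $\lambda^\perp\subset H^2(M;\Z)$. The \emph{divisibility} of $\lambda$ is the positive generator of the ideal $(\lambda,H^2(M;\Z))$, so it is $1$ or $2$. Flapan, Macr\`i, O'Grady and Sacc\`a proved the following.

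\begin{thm}[\cite{FMOS1,FMOS2}]\label{fmos}
The number of connected components of the fixed locus equals the divisibility of $\lambda$. If the divisibility is $2$, then one component is a Fano manifold $F_n$ of dimension $n$ and index $3$.
\end{thm}

Divisibility $2$ occurs exactly when $4$ divides $n$. The pairs $(M,\lambda)$ then form a single irreducible $20$-dimensional family (Apostolov \cite{Apo}; see \cite{Deb}). The manifold $F_4$ is a cubic fourfold, lying in the eightfold of Lehn--Lehn--Sorger--van Straten \cite{LLSvS}, so the $F_n$ are higher dimensional analogues of the cubic fourfold. The Hodge numbers of $F_8$ were found by Zuliani \cite{Zul}, using an explicit degeneration. To our knowledge, the Betti numbers of $F_n$ were not known for any $n>8$. We determine all of them. Set
\begin{multline}\label{Phi}
\Phi(t,q):=\frac{1}{(1-t^2)\sum_{k\in\Z}t^{2k(2k-1)}q^{k^2}}\\
\times\sum_{b\ge0}q^{b(b+2)}\left(\frac{t^{2b(2b+5)}}{1-t^{8b}q^{2b+1}}-\frac{t^{2(b+1)(2b+1)}}{1-t^{8b+8}q^{2b+1}}\right),
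\end{multline}
and let $F_0$ be a point.

\begin{thm}\label{fano}
Each $F_{4m}$ is diffeomorphic to a moduli space of quaternionic sheaves over a real K3 surface, and
$$\sum_{m\ge0}P_t(F_{4m})\,q^m=\Phi(t,q)\prod_{k=1}^\infty\frac{1}{(1-t^{4k-2}q^k)(1-t^{4k}q^k)^{22}(1-t^{4k+2}q^k)}.$$
\end{thm}

\begin{cor}\label{k3type}
For every $m\geq1$, the manifold $F_{4m}$ has Picard number one and no odd rational cohomology. Its fourth cohomology is of K3 type: $h^{4,0}=0$ and $h^{3,1}=1$. For $m\ge2$ we have $h^{2,2}=22$.
\end{cor}

\subsection{The recursive argument}

Following Atiyah--Bott \cite{AB}, Baird \cite{Baird} stratifies the space of real holomorphic structures over a real curve. Each stratum is a product of smaller moduli problems up to homotopy. The stratification is perfect, so the Poincar\'e series of the whole space is a sum of contributions from the strata. He uses this recursion in both directions. When the total is known, it determines the open stratum. When the strata are known, as happens in genus zero, it determines an unknown total (\cite{Baird}, \S 6.4).

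Our argument resembles these two directions, taken one after the other. Over a surface, the natural stratification is by the singularities of a sheaf. A stratum then consists of a vector bundle of smaller discriminant, together with some data supported at points. The key observation is that \emph{the same space of vector bundles} occurs in $M^\HH(w,\delta)$ and in $M_Y(w,\delta)$. Indeed, both manifolds map onto one Uhlenbeck space,
\begin{equation}\label{roof}
M^\HH(w,\delta)\stackrel{g}{\longrightarrow}U(\delta)\stackrel{f}{\longleftarrow}M_Y(w,\delta).
\end{equation}
The known total on the right determines the contributions of the strata, and these determine the unknown total on the left.

The analogue of perfection here is a statement about perverse sheaves. The summands in the recursion are intersection cohomology groups of closures of strata. The map $g$ is only continuous, so the decomposition theorem does not apply to it. However, $g$ satisfies the dimension estimates of a semismall map, and this makes its direct image perverse. The composition factors of a perverse sheaf are determined by Euler characteristics and Lefschetz numbers of fibres. Comparison with $f$ shows that every composition factor has cohomology of a single parity, which forces the long exact sequences to split. Eliminating the contributions of the strata leaves the recursion
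\begin{multline}\label{recursion}
\sum_{a,b\ge0}t^{2a+2b}P_t(M^\HH(w,\delta-4a-4b))P_t(Y^{[a]})P_t(Y^{[b]})\\
=\sum_{j\ge0}t^{2j}P_t(M_Y(w,\delta-4j))P_t(X^{[j]}),
\end{multline}
in which $S^{[j]}$ is the Hilbert scheme of $j$ points on $S$.

\subsection{Summary}

In \S\ref{sect2} we construct the diagram \eqref{roof}. The fibres of $f$ and $g$ are products of punctual Quot schemes and their quaternionic loci, which we study in \S\ref{sect3}. In \S\ref{sect4} we prove \eqref{recursion} and Theorem \ref{main}. In \S\ref{sect5} we identify $F_{4m}$ with a quaternionic moduli space for which $Y=\PP^2$. Theorem \ref{fano} and Corollary \ref{k3type} are proved in \S\ref{sect6}, where we also give examples. The facts we need about perverse sheaves are collected in Appendix \ref{app}.

Several ingredients come from elsewhere. Turning a real K3 surface into a double cover of a rational surface is a trick of Donaldson (\cite{Don}; see \cite{DIK}). Instantons on a four-manifold with involution were compared with instantons on the quotient by Wang \cite{Wang}. Perverse sheaves were applied to Hilbert schemes by G\"ottsche--Soergel \cite{GS}, and to the complex algebraic map $f$ by Baranovsky \cite{Bar}. What is new here is the comparison of $g$ with $f$, and its use for the manifolds $F_n$.

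We work with rational coefficients and say nothing about torsion. We do not compute the Betti numbers of $M^\R(c,\delta)$. The Hodge numbers of $F_n$ are determined here only in degrees at most four and in the dual degrees.

\textbf{Notation:} Cohomology has coefficients in $\Q$ unless otherwise stated, and $P_t(S)=\sum_i b_i(S)t^i$. Stability always means slope stability. For a torsion-free sheaf $E$ on a surface, $Z(E)$ is the zero-cycle of $E^{\vee\vee}/E$.

\section{The Uhlenbeck stratification}\label{sect2}

\subsection{Uhlenbeck over complex surfaces}

Let $S$ be a simply connected projective surface with a K\"ahler metric, and let $c\in\NS(S)$. Let $\N(\Delta)$ be the moduli space of anti-self-dual connections on the $SO(3)$-bundle with $w_2=c\bmod2$ and $p_1=-\Delta$. The space of ideal instantons
$$\overline{\N}(\Delta)=\coprod_{l\ge0}\N(\Delta-4l)\times \Sym^lS$$
has a compact metrizable topology, which induces the usual one on each piece (\cite{DK}, \S4.4). Addition of cycles defines continuous maps $\overline\N(\Delta-4j)\times\Sym^jS\to\overline\N(\Delta)$. These spaces depend only on the oriented Riemannian manifold $S$ and on $c \bmod 2$.

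A stable rank two bundle $E$ has a Hermite--Einstein metric, unique up to scale. It induces an anti-self-dual connection $A(E)$ on $\mathfrak{su}(E)$.

\begin{thm}\label{gauge}
Consider rank two sheaves on $S$ with first Chern class $c$ and discriminant $\Delta$.
\begin{enumerate}
\item \textup{(Donaldson; \cite{DK}, Chapter 6.)} The map $E\mapsto A(E)$ is a homeomorphism from the moduli space of stable bundles onto the set of irreducible connections in $\N(\Delta)$.
\item \textup{(Li \cite{Li}, Morgan \cite{Mor}; see \cite{BTT} for arbitrary K\"ahler metrics.)} The map $E\mapsto(A(E^{\vee\vee}),Z(E))\in\overline\N(\Delta)$ is continuous on the base of any flat family of stable torsion-free sheaves.
\item \textup{(\cite{Li}; \cite{HL}, \S8.2.)} Suppose that the K\"ahler class is rational and that all semistable sheaves with these invariants are stable. Then their moduli space has a morphism to a projective variety, under which $E$ and $E'$ have the same image if and only if $E^{\vee\vee}\cong E'^{\vee\vee}$ and $Z(E)=Z(E')$.
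\end{enumerate}
\end{thm}

We also recall the description of walls (\cite{HL}, \S4.C). If a rank two sheaf of discriminant $\Delta$ is strictly semistable, then there is a class $\zeta\in\NS(S)$, orthogonal to the K\"ahler class, with $\zeta\equiv c\bmod2$ and $-\zeta^2\le\Delta$. The hyperplanes $\zeta^\perp$ defined by non-zero classes with $-\zeta^2\le\Delta$ are locally finite in the ample cone.

\subsection{Uhlenbeck over real K3 surfaces}\label{realK3}

Let $\omega$ be the Ricci-flat K\"ahler form on $X$ in the class $H$. By uniqueness $\sigma^*\omega=-\omega$, so $\sigma$ is an isometry. Choose a holomorphic two-form $\Omega$ with $\sigma^*\Omega=\overline\Omega$ and $(\re\Omega)^2=\omega^2$. The metric is hyperk\"ahler, so it is also K\"ahler for a complex structure $J$ with K\"ahler form $\re\Omega$ and holomorphic two-form $\im\Omega+i\omega$. We call this second K3 surface $X_J$.

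The involution $\sigma$ is holomorphic on $X_J$, and it reverses the holomorphic two-form. Hence $\Sigma$ is a smooth complex curve in $X_J$. In particular $\Sigma$ is oriented. The quotient $Y=X_J/\sigma$ is a smooth projective surface with $b_1(Y)=0$, and the branch curve lies in $|-2K_Y|$. By Castelnuovo's criterion $Y$ is rational. The class $h\in H^2(Y;\R)$ is defined by $\pi^*h=[\re\Omega]$. It lies in the ample cone and satisfies $K_Y\cdot h<0$.

We assume \eqref{generic} from now on. The condition remains true when $\delta$ is decreased, so everything below applies to smaller values of $\delta$ as well.

\begin{lem}\label{nowalls}
Let $w\in W(c)$, and let $G$ be a torsion-free rank two sheaf on $Y$ with first Chern class $w$ and discriminant $\delta$. The following are equivalent: $G$ is semistable, $G$ is stable, $\pi^*G$ is stable on $X_J$.

The space $M_Y(w,\delta)$ is empty, or is a smooth projective variety of dimension $\delta-3$ without odd cohomology.
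\end{lem}

\begin{proof}
Suppose that $\zeta\in\NS(X_J)$ is orthogonal to $\re\Omega$. Since it is also orthogonal to $\im\Omega$ and $\omega$, it lies in $\NS(X)$ and $\zeta\cdot H=0$. So by \eqref{generic}, no such class satisfies $\zeta\equiv c\bmod 2$ and $-\zeta^2\le2\delta$.

If $G$ is semistable, then so is its pull-back by the finite map $\pi$. Since $\pi^*G$ has discriminant $2\delta$, it is stable by the previous paragraph. Stability of $\pi^*G$ clearly implies that of $G$.

Applying the first paragraph to classes pulled back from $Y$ shows that $h$ lies on no wall. We may therefore replace $h$ by a nearby rational class, and $M_Y(w,\delta)$ is projective. It is smooth of the stated dimension because $K_Y\cdot h<0$ forces $\mathrm{Ext}^2(G,G)=0$.

Taking $\zeta=0$ in \eqref{generic} shows that $w\neq0$ in $H^2(Y;\Z/2)$. Hence $w$ has odd intersection with some divisor, and a universal sheaf exists (\cite{HL}, \S4.6). By a theorem of Beauville \cite{Bea}, the K\"unneth components of its Chern classes generate $H^*(M_Y(w,\delta))$. They have even degree because $Y$ has no odd cohomology.
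\end{proof}

Since $X$ is simply connected, an irreducible $SO(3)$-connection on $X$ has holonomy $SO(3)$, and so has no non-trivial automorphism. A lift of $\sigma$ preserving the connection is therefore unique if it exists, and it is an involution. Let $\N^\HH(\delta)\subset\N(2\delta)$ be the set of irreducible connections for which this lift exists and is the identity over $\Sigma$.

\begin{prop}\label{samebundles}
\begin{enumerate}
\item A stable bundle $E\in M(c,\delta)$ is quaternionic if and only if $A(E)\in\N^\HH(\delta)$.
\item The map $G\mapsto A(\pi^*G)$ is a bijection from the set of locally free sheaves in $\coprod_{w\in W(c)}M_Y(w,\delta)$ onto $\N^\HH(\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $A(\overline{\sigma^*E})=\sigma^*A(E)$. So by Theorem \ref{gauge}(1), the bundle $E$ is a fixed point exactly when $\sigma$ has a lift preserving $A(E)$. In that case $\tau$ is anti-unitary, by uniqueness of the Hermite--Einstein metric, and the lift is conjugation by $\tau$. An anti-unitary map of $\C^2$ with square $-1$ commutes with $\mathfrak{su}(2)$, whereas one with square $1$ acts on $\mathfrak{su}(2)$ as a rotation through the angle $\pi$. Apply this to the fibres over $\Sigma$.

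(2) The bundle $\pi^*G$ is stable by Lemma \ref{nowalls}. Its tautological lift of $\sigma$ preserves the Hermite--Einstein metric and is the identity over $\Sigma$. Hence $A(\pi^*G)\in\N^\HH(\delta)$.

Conversely, let $A\in\N^\HH(\delta)$. Its curvature has type $(1,1)$ for $J$. The complexified $SO(3)$-bundle is thus a $\sigma$-equivariant holomorphic bundle of Lie algebras $\mathfrak{sl}_2(\C)$ on $X_J$. As $\sigma$ acts trivially on the fibres over $\Sigma$, it descends to such a bundle on $Y$. The Brauer group of a rational surface vanishes, so this bundle is $\mathfrak{sl}(G)$ for a rank two bundle $G$, unique up to tensoring with a line bundle. The bundle $\pi^*G$ is stable, because $A$ is irreducible and anti-self-dual. Comparing characteristic classes shows that $\pi^*c_1(G)\equiv c \bmod 2$ and that $G$ has discriminant $\delta$. Exactly one twist of $G$ has first Chern class equal to one of our chosen lifts. By uniqueness of the lift of $\sigma$, the two constructions are inverse to each other.
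\end{proof}

Fix $w\in W(c)$, and let $N(\delta)\subset M_Y(w,\delta)$ be the locally free locus. Since $\pi$ is flat, Theorem \ref{gauge}(2) for $X_J$ gives a continuous map
$$f:M_Y(w,\delta)\to\overline\N(2\delta),\qquad G\mapsto \big(A(\pi^*G^{\vee\vee}),\pi^*Z(G)\big).$$
Let $U(\delta)$ be its image. A subsheaf of finite colength in a stable bundle is stable, so we may identify
\begin{equation}\label{Udecomp}
U(\delta)=\coprod_{l\ge0}N(\delta-4l)\times\Sym^lY .
\end{equation}
The map $f$ has the same fibres as the morphism of Theorem \ref{gauge}(3) for $Y$, and $M_Y(w,\delta)$ is compact. Hence $U(\delta)$ is homeomorphic to the image of that morphism. In this way we regard $U(\delta)$ as a projective variety, and $f$ as a morphism.

Now let $E\in M^\HH(c,\delta)$. Then $E^{\vee\vee}$ is quaternionic, and $Z(E)$ is $\sigma$-invariant. At a point of $\Sigma$ the stalk of $E^{\vee\vee}/E$ is a quaternionic vector space, so it has even dimension. Thus $Z(E)$ is the pull-back of a cycle on $Y$. By Proposition \ref{samebundles} and Theorem \ref{gauge}(2) for $X$, the space $M^\HH(c,\delta)$ maps continuously to the union over $w$ of the disjoint compact sets \eqref{Udecomp}. We define $M^\HH(w,\delta)$ to be the preimage of the set indexed by $w$. This gives the second map in \eqref{roof},
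$$g:M^\HH(w,\delta)\to U(\delta).$$

\begin{lem}\label{orientable}
The space $M^\HH(w,\delta)$ is a closed orientable manifold of real dimension $2(\delta-3)$, or is empty.
\end{lem}

\begin{proof}
Over a small invariant neighbourhood of a fixed point of $M(c,\delta)$, there is a universal family with an anti-linear lift of the involution. The square of this lift is a nowhere vanishing function, real on the fixed locus. Its sign is therefore locally constant there. Hence $M^\HH(w,\delta)$ is a union of components of $M(c,\delta)^\sigma$. A suitable constant multiple of the top power of the symplectic form restricts to a real volume form on each of them.
\end{proof}

We refine \eqref{Udecomp} by the type of the cycle. Given positive integers $k_1,\dots,k_r$ and $k'_1,\dots,k'_s$ with total sum $l$, let $\widetilde T$ be the space of tuples
$$(G;x_1,\dots,x_r;z_1,\dots,z_s),\qquad G\in N(\delta-4l),\quad x_i\in X\setminus\Sigma,\quad z_i\in\Sigma,$$
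such that the points have distinct images in $Y$. The \emph{stratum} $T\subset U(\delta)$ consists of the corresponding pairs $(G,\sum k_i\pi(x_i)+\sum k_i'\pi(z_i))$. It is a manifold of real dimension $2d_T$, where
\begin{equation}\label{dimT}
d_T=\delta-3-4l+2r+s.
\end{equation}
The map $\widetilde T\to T$ is a principal bundle for a finite group $\Gamma$. This group is generated by the substitutions $x_i\mapsto\sigma(x_i)$, and by the permutations of the $x_i$ and of the $z_i$ that preserve multiplicities.

By generic flatness, $M_Y(w,\delta)$ has a finite partition into locally closed subvarieties, on each of which $G\mapsto(G^{\vee\vee},Z(G))$ is a morphism. In particular every stratum is a constructible subset of $U(\delta)$.

\section{Punctual Quot schemes}\label{sect3}

Let $R_k$ and $Q_k$ be the spaces of length $k$ quotients, supported at the origin, of $\OO_{\C^2}$ and $\OO_{\C^2}^{\oplus2}$ respectively. For $k\geq1$ they are projective varieties of dimensions $k-1$ and $2k-1$ \cite{EL}. The standard torus actions give them pavings by affine spaces defined over $\R$, and
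\begin{align}
\sum_k P_t(R_k)q^k&=\prod_{k\geq1}\frac1{1-t^{2k-2}q^k},\label{Rk}\\
\sum_k P_t(Q_k)q^k&=\prod_{k\geq1}\frac1{(1-t^{4k-2}q^k)(1-t^{4k-4}q^k)}\label{Qk}
\end{align}
(see \cite{NY}, \S3). Complex conjugation acts on $H^{2i}(Q_k)$ by $(-1)^i$, because it preserves each cell.

Give $\OO_{\C^2}^{\oplus 2}$ the quaternionic structure obtained by composing complex conjugation with $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $Q_k^\HH\subset Q_{2k}$ be the fixed locus. For $k\ge1$ it is a real algebraic set of dimension at most $4k-1$.

Define
\begin{gather*}
C_k:=\coprod_{e+a+b=k}Q_e\times R_a\times R_b,\\
D_k^{\bA}:=\coprod_{e+a+b=k}Q^\HH_e\times R_a\times R_b,\qquad
D_k^{\bB}:=\coprod_{e+a=k}Q_e\times R_a .
\end{gather*}
The space $C_k$ has two involutions. The first, $\theta_\bA$, is complex conjugation on the factor $Q_e$. The second, $\theta_\bB$, exchanges the factors $R_a$ and $R_b$.

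\begin{lem}\label{local}
The involutions $\theta_\bA$ and $\theta_\bB$ of $C_k$ have the same Lefschetz number, and $\chi(D_k^\bA)=\chi(D_k^\bB)$.
\end{lem}

\begin{proof}
Put $p(q)=\prod_{k\geq1}(1-q^k)^{-1}$. By \eqref{Rk} and \eqref{Qk}, the Euler characteristics of the $R_k$ and of the $Q_k$ have generating functions $p(q)$ and $p(q)^2$. Setting $t^2=-1$ in \eqref{Qk}, we find that the Lefschetz numbers of conjugation on the $Q_k$ have generating function
\begin{equation}\label{conj}
\prod_{k\geq1}\frac{1}{(1+q^k)(1-q^k)}=p(q^2).
\end{equation}
So the Lefschetz numbers of $\theta_\bA$ have generating function $p(q^2)p(q)^2$. For $\theta_\bB$ only the terms with $a=b$ contribute, and such a term contributes $\chi(Q_e)\chi(R_a)$. This gives $p(q)^2p(q^2)$ again.

The Euler characteristic of the fixed locus of an involution equals its Lefschetz number. Since $GL_2(\C)$ is connected, the quaternionic involution of $Q_{2k}$ is homotopic to conjugation. Hence \eqref{conj} gives
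$$\sum_k\chi(Q_k^\HH)q^k=p(q).$$
Therefore $\chi(D_k^\bA)$ and $\chi(D_k^\bB)$ both have generating function $p(q)^3$.
\end{proof}

\section{Perfection}\label{sect4}

Write $U=U(\delta)$ and $d=\delta-3$. The two sides of \eqref{recursion} correspond to the spaces
\begin{align*}
\bA&=\coprod_{j\geq0}\bA_j, &\bA_j&:=\coprod_{a+b=j}M^\HH(w,\delta-4j)\times Y^{[a]}\times Y^{[b]},\\
\bB&=\coprod_{j\geq0}\bB_j, &\bB_j&:=M_Y(w,\delta-4j)\times X_J^{[j]}.
\end{align*}
By Lemmas \ref{nowalls} and \ref{orientable}, $\bA_j$ and $\bB_j$ are closed orientable manifolds of real dimension $2(d-2j)$. They are empty for large $j$. Addition of cycles defines continuous maps
\begin{align*}
\alpha&:\bA\to U, &\alpha(E,Z_1,Z_2)&=g(E)+[Z_1]+[Z_2],\\
\beta&:\bB\to U, &\beta(G,Z)&=f(G)+\pi_*[Z].
\end{align*}
We will compare the complexes
$$K_\bA:=\bigoplus_jR\alpha_*\Q_{\bA_j}[d-2j],\qquad K_\bB:=\bigoplus_jR\beta_*\Q_{\bB_j}[d-2j].$$

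\subsection{The fibres over a stratum}

\begin{prop}\label{fibres}
Let $T$ be a stratum. The pull-backs of $\alpha$ and $\beta$ to $\widetilde T$ are fibre bundles with connected structure groups, and with fibres
$$\prod_{i=1}^rC_{k_i}\times\prod_{i=1}^sD^\bA_{k_i'}\qquad\text{and}\qquad\prod_{i=1}^rC_{k_i}\times\prod_{i=1}^sD^\bB_{k_i'}$$
respectively. Their cohomology local systems are thus trivialized over $\widetilde T$. In these trivializations, permutations in $\Gamma$ act by permuting the factors. The substitution $x_i\mapsto\sigma(x_i)$ acts on the factor $C_{k_i}$, by $\theta_\bA$ in the first case and by $\theta_\bB$ in the second.
\end{prop}

\begin{proof}
Fix a point of $\widetilde T$, and let $(E_0,\tau)$ be the quaternionic bundle that corresponds to $G$. The only automorphisms of $E_0$ are scalars. Hence isomorphism classes of sheaves with double dual $E_0$ correspond to finite length quotients of $E_0$, and the quaternionic ones correspond to $\tau$-invariant quotients. A point of the fibre of $\alpha$ therefore consists of a $\tau$-invariant quotient of $E_0$ and two finite subschemes of $Y$, with prescribed total cycle. These data can be chosen independently at each point of the support.

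Consider first the point $\pi(x_i)$. An invariant quotient supported on $\{x_i,\sigma(x_i)\}$ is determined by its part at $x_i$, which is arbitrary. Choose holomorphic coordinates on $X$ at $x_i$, a frame of $E_0$ there, and holomorphic coordinates on $Y$ at $\pi(x_i)$. These identify the local data with $C_{k_i}$. Only finite jets of the choices matter, and the jets form a torsor under a connected complex Lie group. If we replace $x_i$ by $\sigma(x_i)$, we may use the conjugate coordinates and frame on $X$, and the same coordinates on $Y$. The identification then changes by $\theta_\bA$.

Next consider $z_i$. Choose holomorphic coordinates on $X$ that are real and positively oriented along $\Sigma$. Choose a frame of $E_0$ of the form $(e,\tau e)$, and coordinates on $Y$. These identify the local data with $D^\bA_{k_i'}$. The jets of these choices form a torsor under an extension of $GL_2^+(\R)\times\HH^*\times GL_2(\C)$ by a unipotent group, which is again connected.

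All the choices can be made continuously over a small compact neighbourhood in $\widetilde T$, using a local universal family as in Lemma \ref{orientable}. We obtain a continuous bijection from the product of this neighbourhood with the model fibre onto the part of the pull-back lying over it. By compactness it is a homeomorphism. This proves the claims about $\alpha$.

A point of the fibre of $\beta$ consists of a finite length quotient of $G$ and a finite subscheme of $X_J$. Over $\pi(x_i)$, the subscheme has one part at $x_i$ and one at $\sigma(x_i)$. So the local data form $C_{k_i}$, and replacing $x_i$ by $\sigma(x_i)$ exchanges the two parts. Over $\pi(z_i)$ the subscheme has a single part, and the local data form $D^\bB_{k_i'}$. All the structure groups are groups of holomorphic jets, and we conclude as before.
\end{proof}

In particular $K_\bA$ and $K_\bB$ are constructible complexes on the variety $U$.

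\begin{cor}\label{sameclass}
The complexes $K_\bA$ and $K_\bB$ have the same class in the Grothendieck group of constructible sheaves on $U$.
\end{cor}

\begin{proof}
All the shifts $d-2j$ have the same parity. By \eqref{classformula} and Proposition \ref{fibres}, it suffices to show that the alternating sums of the cohomology groups of the two model fibres agree as virtual representations of $\Gamma$. So we compare characters.

The Lefschetz number of an element of $\Gamma$ is a product over the cycles of the underlying permutation. Each cycle contributes the Lefschetz number of its return map on a single factor. For a cycle of points $x_i$, this return map is either the identity of $C_k$ in both cases, or $\theta_\bA$ in one case and $\theta_\bB$ in the other. For a cycle of points $z_i$, it is the identity of $D^\bA_k$ in one case and of $D_k^\bB$ in the other. The contributions agree by Lemma \ref{local}.
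\end{proof}

\subsection{Perversity}

\begin{lem}\label{perverse}
The complexes $K_\bA$ and $K_\bB$ are perverse sheaves.
\end{lem}

\begin{proof}
The dimensions recorded in \S\ref{sect3} give the following bounds, whenever $e+a+b\geq1$:
\begin{align*}
\dim_\R (Q_e\times R_a\times R_b)&\le 4e+2a+2b-2,\\
\dim_\R (Q^\HH_e\times R_a\times R_b)&\le 4e+2a+2b-1.
\end{align*}
Consider the fibre of $\bA_j$ or $\bB_j$ over a point of a stratum $T$. The indices $e$ of its $r+s$ factors add up to $l-j$, and the indices $a$ and $b$ add up to $j$. By \eqref{dimT}, the real dimension of this fibre is at most
$$4(l-j)+2j-2r-s=(d-2j)-d_T .$$
Now apply Lemma \ref{semismall}.
\end{proof}

\begin{lem}\label{semisimple}
The perverse sheaf $K_\bB$ is semisimple, and $H^i(U,K_\bB)=0$ unless $i\equiv d\bmod2$.
\end{lem}

\begin{proof}
We first check that $\beta$ is a morphism. Consider the set of triples $(G,Z,G')\in\bB_j\times M_Y(w,\delta)$ such that $G'^{\vee\vee}\cong G^{\vee\vee}$ and $Z(G')=Z(G)+\pi_*[Z]$. It is constructible, by the last paragraph of \S\ref{sect2}. Its image under $\mathrm{id}\times f$ is the graph of $\beta$. This graph is closed because $\beta$ is continuous, so it is a subvariety of $\bB_j\times U$. It projects bijectively onto the smooth variety $\bB_j$, hence isomorphically by Zariski's main theorem.

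Semisimplicity now follows from the decomposition theorem. The second claim holds because $M_Y(w,\delta-4j)$ and $X_J^{[j]}$ have no odd cohomology, by Lemma \ref{nowalls} and \cite{Got90}.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{sameclass} and Lemmas \ref{perverse} and \ref{semisimple}, the hypotheses of Lemma \ref{parity} are satisfied. Hence $\dim H^i(U,K_\bA)=\dim H^i(U,K_\bB)$ for all $i$. This says that
$$\sum_jt^{2j}P_t(\bA_j)=\sum_jt^{2j}P_t(\bB_j),$$
which is \eqref{recursion}.

For a projective surface $S$ with $b_1(S)=0$, G\"ottsche's formula \cite{Got90} reads
\begin{align*}
Z_S(t,q)&:=\sum_{j\geq0}t^{2j}P_t(S^{[j]})q^j\\
&=\prod_{k\geq1}\frac1{(1-t^{4k-2}q^k)(1-t^{4k}q^k)^{b_2(S)}(1-t^{4k+2}q^k)}.
\end{align*}
The identity \eqref{recursion} holds for $\delta,\delta-4,\delta-8,\dots$. Solving this triangular system gives the formula of the theorem, with $\sum_j a_jq^j=Z_X/Z_Y^2$. The right hand side contains only even powers of $t$, by Lemma \ref{nowalls}.
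\end{proof}

\section{The Fano components}\label{sect5}

\subsection{A real K3 surface of degree six}

\begin{lem}\label{degreesix}
There is a real K3 surface $(X,\sigma)$ with $\Sigma\neq\emptyset$, and there are classes $c,\lambda_0\in H^2(X;\Z)$, such that
\begin{itemize}
\item $\NS(X)=\Z c$, where $c$ is real and ample and $c^2=6$,
\item $H^2(X;\Z)^\sigma=\Z\lambda_0$, where $\lambda_0^2=2$ and $\lambda_0\equiv c\bmod2$.
\end{itemize}
For $H=c$, condition \eqref{generic} holds for every $\delta$. Moreover $Y=\PP^2$, and the only element $w$ of $W(c)$ is the class of a line.
\end{lem}

\begin{proof}
Let $e_1,f_1$ and $e_2,f_2$ be standard bases of two orthogonal hyperbolic planes in the K3 lattice. Put
$$\lambda_0=e_1+f_1,\qquad c=e_1-f_1+2e_2+2f_2.$$
These classes are orthogonal, primitive and congruent modulo $2$, and they have squares $2$ and $6$. Let $\gamma$ be a very general real vector of square $2$ orthogonal to both. There is a K3 surface $X$ with period $\lambda_0+i\gamma$, and $\NS(X)=\Z c$. After a change of sign, $c$ is ample.

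The isometry $x\mapsto-x+(x\cdot\lambda_0)\lambda_0$ conjugates the period and sends $c$ to $-c$. By the Torelli theorem, applied to $X$ and its complex conjugate, it is induced by an anti-holomorphic involution $\sigma$. The Lefschetz number of $\sigma$ is $-18$, so $\Sigma\ne\emptyset$.

The only class in $\NS(X)$ orthogonal to $c$ is $0$, and $c$ is not divisible by $2$. This gives \eqref{generic}. The surface $Y$ is rational with $b_2=1$, so it is $\PP^2$. The pull-back of a line is an invariant class of square $2$, so it is $\pm\lambda_0$.
\end{proof}

We use this surface for the rest of the paper.

\subsection{Rotating the moduli space}

\begin{lem}\label{rotate}
Let $\delta\ge5$ be odd and put $n=\delta-3$. Then $M(c,\delta)$ with its involution is equivariantly diffeomorphic to a manifold of $K3^{[n]}$-type, with the involution defined by an ample class $\lambda$ of square $2$. If $\delta\equiv3\bmod4$, then $\lambda$ has divisibility $2$.
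\end{lem}

\begin{proof}
The sheaves in $M:=M(c,\delta)$ have Mukai vector $v=(2,c,s)$, where $s=(7-\delta)/2$. By O'Grady \cite{OG}, $M$ is a hyperk\"ahler manifold of $K3^{[n]}$-type, and Mukai's map $\vartheta:v^\perp\to H^2(M;\Z)$ is an isometry.

The map $\vartheta$ is defined by the Chern character of a quasi-universal sheaf, and it does not depend on the choice of that sheaf. The conjugate pull-back of a quasi-universal sheaf by $\sigma\times\sigma$ is again quasi-universal. This operation replaces $\ch_k$ by $(-1)^k(\sigma\times\sigma)^*\ch_k$. Hence
$$\sigma^*\vartheta(x_0,x_2,x_4)=\vartheta(-x_0,\sigma^*x_2,-x_4).$$
So the invariant lattice of $H^2(M;\Z)$ is spanned by $\lambda:=\vartheta(0,\lambda_0,0)$, which has square $2$. If $\delta\equiv3\bmod4$, then $s$ is even and $v\equiv(0,\lambda_0,0)\bmod2$. In that case $(0,\lambda_0,0)$ has even pairing with all of $v^\perp$, so $\lambda$ has divisibility $2$.

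Choose an anti-invariant K\"ahler class on $M$, and rotate the complex structure exactly as in \S\ref{realK3}. The involution becomes holomorphic, and the new K\"ahler class is invariant. That class is therefore a real multiple of $\lambda$, so $\lambda$ or $-\lambda$ is ample. The involution acts by $-1$ on $\lambda^\perp$, as required.
\end{proof}

\begin{prop}\label{identify}
For $m\ge1$, the Fano manifold $F_{4m}$ is diffeomorphic to $M^\HH(c,4m+3)=M^\HH(w,4m+3)$.
\end{prop}

\begin{proof}
Put $\delta=4m+3$. The pairs $(M,\lambda)$ of divisibility $2$ form a connected family, and the involution deforms with them. So by Lemma \ref{rotate} and Theorem \ref{fmos}, $M(c,\delta)^\sigma$ has exactly two components, and one of them is diffeomorphic to $F_{4m}$. This component is simply connected, as all Fano manifolds are.

The space $M_{\PP^2}(w,\delta)$ is non-empty, since it contains twists of subsheaves of the tangent bundle. Setting $t=0$ in Theorem \ref{main} shows that $M^\HH(c,\delta)$ is non-empty. It therefore suffices to find a component of $M^\R(c,\delta)$ that is not simply connected.

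By Lemma \ref{rotate} and Theorem \ref{fmos}, there is a fixed point $E_0$ in $M(c,\delta-2)$. Its Euler characteristic $\chi(E_0)=5-2m$ is odd. The cohomology groups of a quaternionic sheaf have even dimension, so $E_0$ is real. Choose $x\in\Sigma$ at which $E_0$ is locally free. The real rank one quotients $\ell$ of the fibre at $x$ form a circle $\R P^1$. The sheaves
$$E_\ell:=\ker(E_0\to\ell)$$
define a loop in $M^\R(c,\delta)$.

For $E\in M^\R(c,\delta)$, consider the real line $\det R\Gamma(X,E)^\tau$. An automorphism $u\in\R^*$ of $(E,\tau)$ acts on it by $u^{\chi(E)}$. This is positive, because $\chi(E)=4-2m$ is even. The orientations of these lines therefore form a double cover of $M^\R(c,\delta)$. Along our loop the line is a constant line tensored with $\ell^{-1}$, so it is a M\"obius bundle. Hence the double cover is non-trivial over the loop.
\end{proof}

\begin{remark}
The proof also shows that the second component of the fixed locus in Theorem \ref{fmos} is diffeomorphic to $M^\R(c,4m+3)$, and that it is never simply connected.
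\end{remark}

\section{Betti numbers of the Fano manifolds}\label{sect6}

\begin{proof}[Proof of Theorem \ref{fano}]
With the notation \eqref{Phi}, Yoshioka's formula \cite{Yos} for rank two sheaves of odd degree on the plane is
$$\sum_{m\ge0}P_t(M_{\PP^2}(w,4m+3))\,q^m=\Phi(t,q)\,Z_{\PP^2}(t,q)^2 .$$
By Theorem \ref{main}, multiplying this series by $Z_X/Z_{\PP^2}^2$ gives
$$\sum_{m\ge0}P_t(M^\HH(w,4m+3))\,q^m=\Phi(t,q)\,Z_X(t,q).$$
The constant term is $1$. The other terms are identified by Proposition \ref{identify}.
\end{proof}

To pass from Betti numbers to Hodge numbers in degree four, we need one more lemma.

\begin{lem}\label{restriction}
For $\delta=4m+3\geq7$, the restriction map $H^4(M(c,\delta))\to H^4(M^\HH(c,\delta))$ has rank at least $21$.
\end{lem}

\begin{proof}
Let $\E$ be a twisted universal sheaf on $X\times M(c,\delta)$. The class
$$\kappa=\ch(\E)\exp(-c_1(\E)/2)$$
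is well defined, as the square root of $\ch(\E\otimes^L\E\otimes\det\E^{-1})$ with constant term $2$. Let $\kappa_3$ be its component of degree six. For $\gamma\in H^2(X)$, put $\kappa(\gamma):=\int_X\kappa_3\cup\gamma\in H^4(M(c,\delta))$.

Choose $E_1\in M^\HH(c,\delta-4)$. Let $X^\circ$ be the complement in $X$ of $\Sigma$ and of the singular points of $E_1$. Let $P\to X^\circ$ be the $\PP^1$-bundle of rank one quotients of the fibres of $E_1$, and let $\xi$ be the first Chern class of the universal quotient. The quaternionic structure induces an involution $\tau$ of $P$ with $\tau^*\xi=-\xi$. Define
$$\psi:P\to M^\HH(c,\delta),\qquad \psi(\ell)=\ker(E_1\to\ell\oplus\tau\ell).$$

In the family defining $\psi$, the sheaves $\ell$ and $\tau\ell$ are line bundles with Chern classes $\xi$ and $-\xi$. They are supported on the graphs of the projection $P\to X$ and of its composite with $\sigma$. By Grothendieck--Riemann--Roch,
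$$\psi^*\kappa(\gamma)\equiv-\gamma\,\xi+(\sigma^*\gamma)\,\xi$$
modulo classes pulled back from $X^\circ$. So if $\sigma^*\gamma=-\gamma$, the integral of $\psi^*\kappa(\gamma)$ over the fibres of $P$ is $-2\gamma|_{X^\circ}$.

The kernel of $H^2(X)\to H^2(X^\circ)$ is spanned by the classes of the components of $\Sigma$, which are invariant. Hence $\gamma\mapsto\psi^*\kappa(\gamma)$ is injective on the anti-invariant part of $H^2(X)$, which has dimension $21$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{k3type}]
The series in Theorem \ref{fano} involves only even powers of $t$. Modulo $t^6$ it equals
$$\frac{(1-q)^{-1}-t^2}{(1-t^2)(1+t^2q)(1-t^2q)(1-t^4q)^{22}}\equiv\frac{1+t^2q+t^4(23q+q^2)}{1-q}.$$
Thus $b_2(F_{4m})=1$ for all $m\geq1$. Also $b_4(F_4)=23$, and $b_4(F_{4m})=24$ for $m\ge2$.

Hodge numbers are deformation invariant, so we may take $(M,\lambda)$ very general. Let $V=\lambda^\perp\subset H^2(M)$. It has Hodge numbers $(1,20,1)$ and Hodge group $SO(V)$. For $K3^{[n]}$-type with $n\ge4$ there is an isomorphism of Hodge structures
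$$H^4(M)\cong\Sym^2H^2(M)\oplus H^2(M)(-1)\oplus\Q(-2)$$
(see \cite{GKLR}). So the simple constituents of $H^4(M)$ are the traceless part of $\Sym^2V$, of dimension $252$, two copies of $V(-1)$, and four copies of $\Q(-2)$.

By Lemma \ref{restriction}, the image of $H^4(M)\to H^4(F_{4m})$ has dimension between $21$ and $24$. It must therefore contain $V(-1)$. A complementary Hodge structure to $V(-1)$ in $H^4(F_{4m})$ has dimension at most two. It contains the non-zero Hodge class $\lambda^2$, because $V$ has no Hodge classes. Hence it is entirely of type $(2,2)$.
\end{proof}

For example, the even Betti numbers $b_0,b_2,\dots,b_n$ of the first four manifolds $F_n$ are as follows. The others are given by Poincar\'e duality.
$$
\begin{array}{c|l}
n& b_0,\ b_2,\ \dots,\ b_n\\ \hline
4& 1,\ 1,\ 23\\
8& 1,\ 1,\ 24,\ 24,\ 299\\
12& 1,\ 1,\ 24,\ 25,\ 323,\ 324,\ 2854\\
16& 1,\ 1,\ 24,\ 25,\ 324,\ 347,\ 3176,\ 3199,\ 22175
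\end{array}
$$
The first row recovers the Betti numbers of a cubic fourfold.

\begin{remark}
By Klyachko \cite{Kly} and Yoshioka \cite{Yos}, $\Phi(1,q)=3\sum_{m}\mathsf{H}(4m+3)q^m$, where $\mathsf{H}$ is the Hurwitz class number. Hence
\begin{align*}
\sum_{m\ge0}\chi(F_{4m})q^m&=\frac{3\sum_{m\ge0}\mathsf{H}(4m+3)q^m}{\prod_{k\geq1}(1-q^k)^{24}}\\
&=1+27q+399q^2+4250q^3+36369q^4+\cdots .
\end{align*}
\end{remark}

\begin{remark}
The Betti numbers of $F_{4m}$ stabilize. After multiplying the series of Theorem \ref{fano} by $1-q$, the coefficient of each power of $t$ is a polynomial in $q$. Setting $q=1$, and using Gauss's identity $\sum_{k\in\Z}t^{2k(2k-1)}=\prod_{k\geq1}(1-t^{4k})/(1-t^{4k-2})$, we obtain
$$\lim_{m\to\infty}P_t(F_{4m})=\prod_{k=1}^\infty\frac1{(1-t^{4k-2})(1-t^{4k})^{23}}.$$
\end{remark}

\appendix

\section{Review of perverse sheaves}\label{app}

Our reference is \cite{BBD}. Let $U$ be a complex projective variety. A bounded complex $K$ of sheaves of $\Q$-vector spaces is \emph{constructible} if $U$ has a finite partition into locally closed subvarieties $\iota_S:S\to U$ on which the cohomology sheaves $\mathcal H^i(K)$ are local systems of finite rank. In the Grothendieck group of such complexes,
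\begin{equation}\label{classformula}
[K]=\sum_S\sum_i(-1)^i\,[\iota_{S!}\,\mathcal H^i(K)|_S].
\end{equation}

A constructible complex is \emph{perverse} if it and its Verdier dual both satisfy $\dim_\C\mathrm{supp}\,\mathcal H^i\le-i$ for all $i$. Perverse sheaves form an abelian category in which every object has finite length. The simple objects are a basis of the Grothendieck group. The \emph{decomposition theorem} states that the direct image of the constant sheaf under a morphism from a smooth projective variety is a direct sum of shifts of simple perverse sheaves.

\begin{lem}\label{semismall}
Let $L$ be a closed orientable manifold of real dimension $2D$, and let $\phi:L\to U$ be continuous. Suppose that $U$ is a finite union of constructible subsets $T$, over each of which $\phi$ is a fibre bundle. Suppose that the fibre over $T$ is a compact polyhedron of real dimension at most $D-\dim_\C T$. Then $R\phi_*\Q[D]$ is perverse.
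\end{lem}

\begin{proof}
By proper base change, the complex is constructible, and the stalk of $\mathcal H^i$ is the cohomology of the fibre in degree $D+i$. If this is non-zero over $T$, then $\dim_\C T\le-i$. The complex is Verdier self-dual, because $L$ is orientable and $\phi$ is proper.
\end{proof}

\begin{lem}\label{parity}
Let $K$ and $K'$ be perverse sheaves on $U$ with $[K]=[K']$. Suppose that $K'$ is semisimple and that $H^i(U,K')=0$ unless $i\equiv d\bmod 2$. Then $\dim H^i(U,K)=\dim H^i(U,K')$ for all $i$.
\end{lem}

\begin{proof}
The sheaves $K$ and $K'$ have the same composition factors, with the same multiplicities. Each factor is a direct summand of $K'$, so its cohomology lies in degrees congruent to $d$ modulo $2$. By induction along a composition series of $K$, all connecting maps in the associated long exact sequences vanish. Hence $\dim H^i(U,K)$ is the sum of the corresponding dimensions for the factors.
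\end{proof}

\begin{thebibliography}{FMOS23}

\bibitem[AB83]{AB} M.F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[Apo14]{Apo} A. Apostolov, \emph{Moduli spaces of polarized irreducible symplectic manifolds are not necessarily connected}, Ann. Inst. Fourier \textbf{64} (2014), 189--202.

\bibitem[Bai14]{Baird} T. Baird, \emph{Moduli spaces of vector bundles over a real curve: $\Z/2$-Betti numbers}, Canad. J. Math. \textbf{66} (2014), 961--992, arXiv:1207.4960.

\bibitem[Bar00]{Bar} V. Baranovsky, \emph{Moduli of sheaves on surfaces and action of the oscillator algebra}, J. Differential Geom. \textbf{55} (2000), 193--227.

\bibitem[BBD82]{BBD} A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bea95]{Bea} A. Beauville, \emph{Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, Geometry and Analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995, 37--40.

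\bibitem[BFGK25]{BFGK} S. Billi, L. Fu, A. Grossi, and V. Kharlamov, \emph{On maximality of involutions of hyper-K\"ahler manifolds and punctual Hilbert schemes of surfaces}, arXiv:2509.17939.

\bibitem[BHH10]{BHH} I. Biswas, J. Huisman, and J. Hurtubise, \emph{The moduli space of stable vector bundles over a real algebraic curve}, Math. Ann. \textbf{347} (2010), 201--233.

\bibitem[BTT17]{BTT} N. Buchdahl, A. Teleman, and M. Toma, \emph{A continuity theorem for families of sheaves on complex surfaces}, J. Topol. \textbf{10} (2017), 995--1028.

\bibitem[Deb22]{Deb} O. Debarre, \emph{Hyper-K\"ahler manifolds}, Milan J. Math. \textbf{90} (2022), 305--387.

\bibitem[DIK00]{DIK} A. Degtyarev, I. Itenberg, and V. Kharlamov, \emph{Real Enriques surfaces}, Lecture Notes in Math. 1746, Springer, 2000.

\bibitem[DK90]{DK} S.K. Donaldson and P.B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

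\bibitem[Don90]{Don} S.K. Donaldson, \emph{Yang--Mills invariants of four-manifolds}, Geometry of low-dimensional manifolds 1, London Math. Soc. Lecture Note Ser. 150, 1990, 5--40.

\bibitem[EL99]{EL} G. Ellingsrud and M. Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. \textbf{37} (1999), 245--254.

\bibitem[FJM19]{FJM} E. Franco, M. Jardim, and G. Menet, \emph{Brane involutions on irreducible holomorphic symplectic manifolds}, Kyoto J. Math. \textbf{59} (2019), 195--235.

\bibitem[FMOS22]{FMOS1} L. Flapan, E. Macr\`i, K.G. O'Grady, and G. Sacc\`a, \emph{The geometry of antisymplectic involutions, I}, Math. Z. \textbf{300} (2022), 3457--3495.

\bibitem[FMOS23]{FMOS2} L. Flapan, E. Macr\`i, K.G. O'Grady, and G. Sacc\`a, \emph{The geometry of antisymplectic involutions, II}, preprint, 2023.

\bibitem[Fu23]{Fu} L. Fu, \emph{Maximal real varieties from moduli constructions}, arXiv:2303.03368.

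\bibitem[GKLR22]{GKLR} M. Green, Y.-J. Kim, R. Laza, and C. Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology}, Math. Ann. \textbf{382} (2022), 1517--1590.

\bibitem[G\"ot90]{Got90} L. G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. \textbf{286} (1990), 193--207.

\bibitem[G\"ot99]{Got99} L. G\"ottsche, \emph{Theta functions and Hodge numbers of moduli spaces of sheaves on rational surfaces}, Comm. Math. Phys. \textbf{206} (1999), 105--136.

\bibitem[GS93]{GS} L. G\"ottsche and W. Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. \textbf{296} (1993), 235--245.

\bibitem[HL10]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Kly91]{Kly} A.A. Klyachko, \emph{Moduli of vector bundles and numbers of classes}, Funct. Anal. Appl. \textbf{25} (1991), 67--69.

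\bibitem[KR25]{KR} V. Kharlamov and R. R\u asdeaconu, \emph{On the maximality problem for the Hilbert square of real surfaces}, Selecta Math. (N.S.) \textbf{31} (2025), Paper No. 104.

\bibitem[Li93]{Li} J. Li, \emph{Algebraic geometric interpretation of Donaldson's polynomial invariants}, J. Differential Geom. \textbf{37} (1993), 417--466.

\bibitem[LLSvS17]{LLSvS} C. Lehn, M. Lehn, C. Sorger, and D. van Straten, \emph{Twisted cubics on cubic fourfolds}, J. Reine Angew. Math. \textbf{731} (2017), 87--128.

\bibitem[LS13]{LS} C.-C.M. Liu and F. Schaffhauser, \emph{The Yang--Mills equations over Klein surfaces}, J. Topol. \textbf{6} (2013), 569--643.

\bibitem[Mor93]{Mor} J.W. Morgan, \emph{Comparison of the Donaldson polynomial invariants with their algebro-geometric analogues}, Topology \textbf{32} (1993), 449--488.

\bibitem[NY04]{NY} H. Nakajima and K. Yoshioka, \emph{Lectures on instanton counting}, Algebraic structures and moduli spaces, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004, 31--101.

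\bibitem[O'G97]{OG} K.G. O'Grady, \emph{The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface}, J. Algebraic Geom. \textbf{6} (1997), 599--644.

\bibitem[Wan93]{Wang} S. Wang, \emph{Moduli spaces over manifolds with involutions}, Math. Ann. \textbf{296} (1993), 119--138.

\bibitem[Yos94]{Yos} K. Yoshioka, \emph{The Betti numbers of the moduli space of stable sheaves of rank $2$ on $\PP^2$}, J. Reine Angew. Math. \textbf{453} (1994), 193--220.

\bibitem[Zul25]{Zul} V. Zuliani, \emph{Hodge numbers of a Fano eightfold of K3 type}, preprint, 2025.

\end{thebibliography}

\end{document}
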